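\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\newcommand{\del}{\partial}
\newcommand{\rmi}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\T}{{\cal T}}
\newcommand{\cO}{{\cal O}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Energy bounds, kaon condensation, and the chiral soliton lattice of the
meson nonet in rotating baryonic matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimize the leading-order effective Hamiltonian of rotating three-flavor
baryonic matter over all configurations of the meson nonet, with no ansatz.
For small quark masses with arbitrary ratios, we prove that the $\eta'$ chiral
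soliton lattice (CSL) describes the hadronic ground state only below a second
critical angular velocity. For $f_{\eta'}/f_\pi=1.1$, this lies between $1.37$
and $1.40$ times the first one. Above it, the chiral field obeys
$\tr(MU)\simeq0$, which forces a kaon condensate if
$m_{\rm s}>m_{\rm u}+m_{\rm d}$. We also bound the first critical angular
velocity from both sides without expanding in the masses. For physical
parameters at $\mu_{\rm B}=1$~GeV it lies between $266$ and $302$~MeV, below
the earlier estimate of $4\times10^2$~MeV. In the color-flavor locked phase
with a heavy strange quark, we determine it to $0.6\%$ and find that it scales
as $\sqrt{m_{\rm u}m_{\rm d}}$. We also prove that the ground state of this
phase under fast rotation is a periodic CSL for any mass ratios.
\end{abstract}

\section{Introduction}

The large vorticity observed in heavy ion collisions \cite{STAR} has made the
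angular velocity $\Omega$ a relevant axis of the phase diagram of quantum
chromodynamics (QCD). At finite baryon chemical potential $\mu_{\rm B}$,
anomalies couple the gradients of neutral mesons to a magnetic field
\cite{SZ,SS} and to rotation \cite{HNY,NY,Amano}. When this coupling is strong
enough, the uniform state gives way to a chiral soliton lattice (CSL)
\cite{BY,HNY}.

Nishimura and Yamamoto \cite{NY} found such a lattice of the $\eta'$ meson in
rotating three-flavor QCD, in both hadronic matter and the color-flavor locked
(CFL) phase. They obtained it by setting the octet mesons to zero. For the CFL
phase with unequal quark masses, they kept only the lightest meson and found no
periodic solution. Eto, Nishimura and Nitta \cite{ENN1,ENN2} then showed, for
two flavors of equal mass, that the singlet lattice can split into non-Abelian
solitons \cite{Nitta} if the singlet decay constant exceeds $f_\pi$, and that
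this lowers the critical angular velocity. Their phase boundaries were computed
numerically with diagonal chiral fields. Diagonal fields were also used in the
study of mixed lattices in a magnetic field \cite{QN}. To our knowledge, the
minimization over the whole nonet has not been carried out, nor has the effect
of the heavy strange quark on the ground state been determined.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}\hline
Regime & One meson field \cite{NY} & Whole nonet (this paper)\\ \hline\hline
Hadronic, small masses, $\Omega_0<\Omega<\Omega_*$ & $\eta'$ CSL &
$\eta'$ CSL with small octet dressing\\ \hline
Hadronic, small masses, $\Omega>\Omega_*$ & $\eta'$ CSL &
CSL with $\tr(MU)\simeq0$\\ \hline
Hadronic, physical masses & $\Omega_{\rm c}\approx400$ MeV &
$266\,{\rm MeV}<\Omega_{\rm c}<302$ MeV\\ \hline
CFL, equal masses & $\eta'$ CSL & $\eta'$ CSL is the global minimum\\ \hline
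CFL, unequal masses & No CSL &
$\Omega_{\rm c}\propto\sqrt{m_{\rm u}m_{\rm d}}$; CSL at large $\Omega$\\ \hline
\end{tabular}
\caption{Ground states of rotating three-flavor matter. Solitons appear at
$\Omega_{\rm c}$, whose hadronic value in the chiral limit is $\Omega_0$.
The numbers refer to $\mu_{\rm B}=1$~GeV.}
\label{tab}
\end{table}

In this paper, we address this problem with lower bounds on the energy that
hold for every field configuration. Table~\ref{tab} lists the results. The main
one concerns the regime of ref.~\cite{NY}, where the quark masses are small
compared with the anomaly. There we find a second transition at an angular
velocity $\Omega_*$, given analytically by eq.~(\ref{boundary}). For
$m_{\rm s}>m_{\rm u}+m_{\rm d}$, the ground state above $\Omega_*$ has a kaon
condensate and lies strictly below all diagonal configurations in energy.

Section~\ref{sec:had} derives the energy bounds and applies them to hadronic
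matter, and section~\ref{sec:cfl} treats the CFL phase. Section~\ref{sec:disc}
gives numerical estimates and the limits of the analysis. Two longer proofs are
placed in the appendices.

We work at zero temperature in the classical effective theories of
ref.~\cite{NY}, with rotation about the $z$ axis and $\Omega>0$. The system is
a cylinder of fixed radius and length $L\to\infty$. We write $e$ for the lower
limit of the minimal mean energy density over smooth static fields. A ground
state is a sequence of fields whose mean energy density tends to $e$, and an
overline denotes its limiting volume average. The uniform state has zero
energy, and $\Omega_{\rm c}$ is the infimum of the angular velocities for which
$e<0$.

\section{Hadronic matter under rotation}
\label{sec:had}

We write the nonet field as $U=\rme^{\rmi\theta/3}\Sigma$ with
$\Sigma\in{\rm SU}(3)$. The pairs $(\theta+2\pi,\Sigma)$ and
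$(\theta,\omega\Sigma)$, with $\omega=\rme^{2\pi\rmi/3}$, represent the same
$U$. Let $J=-\rmi U^\dagger\del_zU$, so that $\tr J=\del_z\theta$, and let a
hat denote the traceless part of a matrix. The Hamiltonian of ref.~\cite{NY},
with the octet retained, is
\begin{gather}
{\cal H}=\T(J)+V(U)-\kappa\tr J+{\cal H}_\perp\,,\label{H}\\
\T(J)=\frac{f^2}{4}\tr\hat J^2+\frac{f_0^2}{12}(\tr J)^2\,,\qquad
V(U)=a(1-\cos\theta)+\re\tr[w(1-U)]\,.
\end{gather}
Here ${\cal H}_\perp\ge0$ is the transverse gradient energy, $a$ is the
strength of the ${\rm U}(1)_{\rm A}$ anomaly, and
\begin{equation}
f=f_\pi\,,\qquad f_0=f_{\eta'}\,,\qquad
w=\diag(w_{\rm u},w_{\rm d},w_{\rm s})=2BM\,,\qquad
\kappa=\frac{\mu_{\rm B}^2\Omega}{12\pi^2}\,,
\end{equation}
where $M$ is the quark mass matrix and $B>0$ is a low-energy constant. The
coefficient $\kappa$ was recently rederived in ref.~\cite{Amano}. We set
$r\equiv f_0^2/f^2$.

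\subsection{Bounds on the energy}

Take any function $S=\kappa\theta+F(U)$, with $F$ single-valued and Lipschitz
on ${\rm U}(3)$. Its gradient is the Hermitian matrix $P(U)$ defined by
$\del_zS=\tr(PJ)$. In particular, $\tr P=3\del_\theta S$ at fixed $\Sigma$.
Completing the square gives
\begin{equation}
{\cal H}=\T(J-J_P)+D(U)+{\cal H}_\perp+\del_zF\,,\qquad
D\equiv V-\T^*(P)\,,\label{square}
\end{equation}
where
\begin{equation}
\T^*(P)=\frac{\tr\hat P^2}{f^2}+\frac{(\tr P)^2}{3f_0^2}\,,\qquad
J_P=\frac{2\hat P}{f^2}+\frac{2\tr P}{3f_0^2}\,.
\end{equation}
Since $F$ is bounded, it drops out of the volume average, and
\begin{equation}
e\ge\inf_UD(U)\,.\label{lower}
\end{equation}
This Bogomol'nyi-type argument is the elementary half of the Hamilton--Jacobi
characterization of Ma\~n\'e's critical value \cite{CIPP}. Our task is to find
functions $S$ that make it sharp.

If $\T^*(P)\le V$ everywhere, then $e=0$ for the given $\kappa$ and, by
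rescaling $S$, for all smaller ones. This bounds the critical value
$\kappa_{\rm c}$ from below.

One useful family of gradients is $P=p(U)$, where $p$ is a continuous real
function on the unit circle with mean $\kappa$. For trigonometric polynomials,
$\del_z\tr U^n=\rmi n\tr(U^nJ)$ shows that $p(U)$ is a gradient of the required
form. The general case follows by uniform approximation. We will often use
\begin{equation}
X\equiv\tfrac12(2-U-U^\dagger)^{1/2}\,,\qquad
\re\tr[w(1-U)]=2\tr(wX^2)\,,\label{X}
\end{equation}
which corresponds to $p(\rme^{\rmi\phi})=|\sin(\phi/2)|$ and has mean $2/\pi$.

For an upper bound, take a closed curve in ${\rm U}(3)$ along which $\theta$
increases by $2\pi n>0$, and traverse it periodically with $\T=V+C$ for a
constant $C>0$. The energy per period and unit area is
\begin{equation}
{\cal L}(C)-2\pi n\kappa-C\oint\rmd z\,,\qquad
{\cal L}(C)\equiv\oint2\sqrt{(V+C)\T}\,\rmd z\,.\label{period}
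\end{equation}
The length ${\cal L}$ does not depend on the parametrization. Taking $C$ small,
we obtain
\begin{equation}
\kappa_{\rm c}\le\frac{{\cal L}(0)}{2\pi n}\,.\label{upper}
\end{equation}

\subsection{Ground state in the chiral limit}

For $w=0$, the $\eta'$ CSL of ref.~\cite{NY} exists above
\begin{equation}
\kappa_0=\frac{2f_0}{\pi}\sqrt{\frac{2a}{3}}\,,\qquad\text{that is,}\qquad
\Omega_0=\frac{8\pi f_{\eta'}\sqrt{6a}}{\mu_{\rm B}^2}\,.
\end{equation}
It has constant $\Sigma$ and $\del_z\theta=v(\theta)$, with
\begin{equation}
v(\theta)=\frac{3\pi\kappa}{f_0^2E(k)}\sqrt{1-k^2\cos^2\frac\theta2}\,,\qquad
\frac{E(k)}{k}=\frac{\Omega}{\Omega_0}\,.\label{v}
\end{equation}
We write $K(k)$ and $E(k)$ for the complete elliptic integrals. The case $a=0$
is included as $k=0$.

Choose $S_0(\theta)$ with $\del_\theta S_0=f_0^2v/6$, whose mean over $\theta$
is $\kappa$. Then $D$ is the constant
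\begin{equation}
e_0=-\frac{3\pi^2\kappa^2(1-k^2)}{4f_0^2E(k)^2}\,,
\end{equation}
and the lattice (\ref{v}) saturates eq.~(\ref{lower}). It is therefore a global
minimum for \emph{every} constant $\Sigma$.

The quark masses must decide among these states. Let $\av{\cdots}$ be the
spatial average in the lattice (\ref{v}), that is, the average over
$0\le\theta\le6\pi$ with weight $\rmd\theta/v$. Because $v$ has period $2\pi$,
we have $\av{\rme^{\rmi\theta/3}}=0$. Hence the mass term does not select
$\Sigma=1$, or any other $\Sigma$, at first order.

\subsection{Ground state with finite quark masses}
\label{sec:mass}

We now go to second order in
\begin{equation}
\epsilon\equiv\frac{f_0^2\tr w}{\kappa^2}
=\frac{3\pi^2}{8}\frac{\tr w}{a}\frac{\Omega_0^2}{\Omega^2}\,.
\end{equation}
We fix $r$ and the ratios of the three positive masses, and let $k$ vary in a
compact subset of $[0,1)$. Error terms are quoted in units $f_0=\kappa=1$ and
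are uniform in $k$. The method is Kapitza's averaging \cite{LL}, applied to $S$
so that it yields a bound. For perturbation theory of this type in general
Hamilton--Jacobi equations, see ref.~\cite{Gomes}.

Define
\begin{equation}
G(\theta)=\frac{1}{\omega-1}\int_\theta^{\theta+2\pi}
\frac{\rme^{\rmi\theta'/3}}{v(\theta')}\,\rmd\theta'\,,\qquad
R(k)=\frac{9\av{v^{-2}}}{\av{|G|^2}}\,.\label{R}
\end{equation}
Then $v\del_\theta G=\rme^{\rmi\theta/3}$ and $G(\theta+2\pi)=\omega G(\theta)$,
so that $\av{G}=\av{G^2}=0$. The ratio $R$ depends only on $k$.

With $t\equiv\tr(w\Sigma)$, the function $S_1=-\re(Gt)$ is single-valued on
${\rm U}(3)$. Its gradient $P_1$ has
$\tr P_1=-3\re(\rme^{\rmi\theta/3}t)/v$, and $\hat P_1$ is the traceless part
of $(Gw\Sigma-{\rm h.c.})/2\rmi$. Therefore
\begin{equation}
\T^*(P_1)=\frac{3[\re(\rme^{\rmi\theta/3}t)]^2}{f_0^2v^2}
+\frac{|G|^2}{2f^2}\Big(\tr w^2-\frac{|t|^2}{3}\Big)
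-\frac{1}{2f^2}\re\Big[G^2\Big(\tr(w\Sigma w\Sigma)-\frac{t^2}{3}\Big)\Big].
\end{equation}
The terms containing $G^2$ or $\rme^{2\rmi\theta/3}$ average to zero at fixed
$\Sigma$, which leaves
\begin{equation}
e_2(\Sigma)\equiv-\av{\T^*(P_1)}
=-\frac{\av{|G|^2}}{2f^2}
\left[\tr w^2+\frac13\Big(\frac{R}{r}-1\Big)|t|^2\right].\label{e2}
\end{equation}
Let $S_2$ be the solution of $v\del_\theta S_2=-\T^*(P_1)-e_2$ with
$\av{S_2}=0$. It has period $6\pi$ because the right-hand side has zero
average. Being unique, it respects the identification of $(\theta+2\pi,\Sigma)$
with $(\theta,\omega\Sigma)$. It is thus a smooth function on ${\rm U}(3)$ of
order $\epsilon^2$.

For $S=S_0+S_1+S_2$, we have
\begin{equation}
\T^*(P)=\frac{f_0^2v^2}{12}+v\del_\theta(S_1+S_2)+\T^*(P_1)+\cO(\epsilon^3)\,.
\end{equation}
In $D$, the term $v\del_\theta S_1=-\re\tr(wU)$ cancels the field-dependent
mass term. We obtain
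\begin{equation}
D(U)=e_0+\tr w+e_2(\Sigma)+\cO(\epsilon^3)\,.\label{D}
\end{equation}
Since ${\rm U}(3)$ is compact, the error and its derivatives are uniform in
$U$. Equation~(\ref{lower}) now gives
$e\ge e_0+\tr w+\min e_2+\cO(\epsilon^3)$.

This bound is attained up to $\cO(\epsilon^3)$. Let $\Sigma_*$ minimize $e_2$,
and consider the configuration
\begin{equation}
\Sigma=\Sigma_*\rme^{\rmi Y(\theta)}\,,\qquad
v\del_\theta Y=\frac{2}{f^2}\hat P_1(\theta,\Sigma_*)\,,\qquad Y(0)=0\,,\qquad
\del_z\theta=\tr J_P\,.\label{trial}
\end{equation}
Because $\av{G}=0$, the matrix $Y$ is periodic and of order $\epsilon$. It
follows that $J-J_P=\cO(\epsilon^2)$ and
$e_2(\Sigma)=e_2(\Sigma_*)+\cO(\epsilon^3)$. Inserting these estimates in
eq.~(\ref{square}) gives the matching upper bound.

It remains to minimize eq.~(\ref{e2}). The largest value of $|t|$ is $\tr w$,
reached only at $\Sigma=1,\omega,\omega^2$. The smallest value is zero for any
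masses, since a cyclic permutation matrix belongs to ${\rm SU}(3)$ and has
vanishing diagonal. We conclude that
\begin{equation}
e=e_0+\tr w-\frac{\av{|G|^2}}{2f^2}
\left[\tr w^2+\frac{(\tr w)^2}{3}\max\Big(\frac{R}{r}-1,0\Big)\right]
+\cO(\epsilon^3)\,.\label{energy}
\end{equation}
Moreover, by eqs.~(\ref{square}) and (\ref{D}), the nonnegative quantities
$\T(J-J_P)$, ${\cal H}_\perp$ and $e_2-\min e_2$ have volume averages
$\cO(\epsilon^3)$ in every ground state. In particular,
$J=v(\theta)/3+\cO(\epsilon)$ in the mean-square sense, so that every ground
state is locally close to the lattice (\ref{v}).

In summary, on any compact set of $k\in[0,1)$ where $R(k)\ne r$, and for small
enough $\epsilon$, there are two phases.
\begin{itemize}
\item[(i)] If $R(k)>r$, the mass term selects $\Sigma\simeq1$.
Appendix~\ref{app:exact} proves a stronger statement: the minimum is attained
\emph{exactly} by a periodic diagonal lattice with $\Sigma=1+\cO(\epsilon)$.
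For equal masses it is the $\eta'$ CSL, with $\Sigma=1$.
\item[(ii)] If $R(k)<r$, the $\eta'$ CSL maximizes $e_2$ and is not a ground
state. Every ground state satisfies
\begin{equation}
\overline{|\tr(MU)|^2}=\cO(\epsilon)\,(\tr M)^2\,.\label{order}
\end{equation}
\end{itemize}
The two terms in $R/r-1$ have a simple meaning. The mass term is an oscillating
force, and the energy is lowered by the response to it. A large $|t|$ directs
this force at the singlet, and a small $|t|$ directs it at the octet. The
singlet is the softer channel when the solitons are far apart. For $r>1$, the
octet is the softer one when they overlap.

\subsection{Phase boundary and kaon condensation}

Appendix~\ref{app:R} shows that $R(0)=1$, that $R>1$ for $k>0$, and that
$R\to\infty$ as $k\to1$. It also shows that $R(k)=r$ has exactly one solution
for $1<r\le4$. Thus, for $f_\pi<f_{\eta'}\le2f_\pi$ and in the limit of small
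masses, phase (i) occupies $\Omega_0<\Omega<\Omega_*$ and phase (ii) occupies
$\Omega>\Omega_*$, where
\begin{equation}
\Omega_*=\frac{E(k_*)}{k_*}\,\frac{8\pi f_{\eta'}\sqrt{6a}}{\mu_{\rm B}^2}\,,
\qquad R(k_*)=\frac{f_{\eta'}^2}{f_\pi^2}\,.\label{boundary}
\end{equation}
This boundary does not depend on the mass ratios. In the same limit, the order
parameter $|\tr(MU)|/\tr M$ jumps there from $1$ to $0$. For
$f_{\eta'}\le f_\pi$, only phase (i) occurs.

For equal masses, $\tr\Sigma=0$ implies that $\Sigma$ has the eigenvalues
$1,\omega,\omega^2$. At leading order, phase (ii) is then
\begin{equation}
U=\diag\big(\rme^{\rmi\theta/3},\rme^{\rmi(\theta+2\pi)/3},
\rme^{\rmi(\theta+4\pi)/3}\big)
\end{equation}
up to a flavor rotation. The three flavors form equally displaced lattices, and
${\rm SU}(3)_{\rm V}$ is broken to ${\rm U}(1)^2$. This is the three-flavor
counterpart of the deconfined lattice of ref.~\cite{ENN1}.

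For $m_{\rm s}>m_{\rm u}+m_{\rm d}$, no such diagonal state is available. The
triangle inequality gives
$m_{\rm s}|U_{33}|\le|\tr(MU)|+m_{\rm u}+m_{\rm d}$. Together with
eq.~(\ref{order}) and unitarity, this yields
\begin{equation}
\overline{|U_{13}|^2+|U_{23}|^2}\ \ge\
1-\Big(\frac{m_{\rm u}+m_{\rm d}}{m_{\rm s}}\Big)^2-\cO(\sqrt\epsilon)
\label{kaon}
\end{equation}
for every ground state of phase (ii). The left-hand side vanishes when the kaon
fields do. Hence there is a kaon condensate, which is close to maximal for
realistic mass ratios, although no strangeness or isospin chemical potential is
present. A field without kaons has $|t|\ge w_{\rm s}-w_{\rm u}-w_{\rm d}$. By
eq.~(\ref{D}), its mean energy density exceeds $e$ by at least
\begin{equation}
\frac{\av{|G|^2}}{6f^2}\Big(1-\frac Rr\Big)
(w_{\rm s}-w_{\rm u}-w_{\rm d})^2+\cO(\epsilon^3)\,.
\end{equation}
Reference~\cite{ENN1} compares the non-Abelian lattice to an antiferromagnetic
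chain. In that picture the mass splitting acts as a uniform field, and
eq.~(\ref{kaon}) is the analog of a spin flop.

\subsection{Critical angular velocity for arbitrary quark masses}

We next bound $\Omega_{\rm c}$ without assuming small masses. We take $r\ge1$
and $m_{\rm u}\le m_{\rm d}<m_{\rm s}$.

For the upper bound, we use the curve
$U=\diag(\rme^{\rmi\theta/2},\rme^{\rmi\theta/2},1)$ with $0\le\theta\le4\pi$.
It embeds the two-flavor singlet soliton of ref.~\cite{ENN1} and avoids the
cost of the strange quark mass. On it,
\begin{equation}
\T=\frac{2f_0^2+f^2}{24}(\del_z\theta)^2\,,\qquad
V=2a\Big[\sin^2\frac\theta2+\nu\Big(1-\cos\frac\theta2\Big)\Big]\,,\qquad
\nu\equiv\frac{w_{\rm u}+w_{\rm d}}{2a}\,.
\end{equation}
The integral in eq.~(\ref{upper}) is elementary in the variable
$\cos(\theta/2)$ and gives
\begin{equation}
\frac{\Omega_{\rm c}}{\Omega_0}\le\sqrt{1+\frac1{2r}}
\left[\sqrt{1+\frac\nu2}+\frac\nu2\,{\rm arsinh}\sqrt{\frac2\nu}\,\right].
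\label{hadup}
\end{equation}
This stays finite as $m_{\rm s}\to\infty$, whereas the critical angular
velocity of the $\eta'$ CSL grows as $\sqrt{m_{\rm s}}$.

For the lower bound, write $U_{33}=1-d+\rmi y$, so that $d^2+y^2\le2d$. Let
$s=\sin(\theta/2)$ and $c=\cos(\theta/2)$ on $0\le\theta<2\pi$, extended
periodically. Then $V\ge V_A+V_B$, with
\begin{equation}
V_A=2a\Big(s^2+\frac{\sigma d}{2}\Big)\,,\qquad V_B=2w_{\rm u}\tr X^2\,,\qquad
\sigma\equiv\frac{w_{\rm s}-w_{\rm u}}{a}\,.
\end{equation}
Since $r\ge1$, the gradient $P_B=f\sqrt{2w_{\rm u}}\,X$ satisfies
$\T^*(P_B)\le V_B$. It belongs to $\kappa_B=(2/\pi)f\sqrt{2w_{\rm u}}$.

To treat $V_A$, choose $\gamma\ge0$ with $\gamma^2\le\sigma$ and
$\beta^2\equiv1-2r\gamma^2/9>0$, and set
\begin{equation}
S_A=f_0\sqrt{\frac{2a}{3}}
\left[\int^\theta s\Big(\frac\gamma3+b(c)\Big)\rmd\theta-\gamma sy\right],
\qquad b(c)=\beta\sqrt{1-\frac{\gamma^2(4+5c^2)}{9\sigma}}\,.
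\end{equation}
This function belongs to $\kappa_A=A\kappa_0$, where
\begin{equation}
A=\frac\gamma3+\int_0^1b(c)\,\rmd c\ \ge\ \frac{\gamma+2b(0)+b(1)}{3}\,.
\label{A}
\end{equation}
The inequality holds because $b$ is concave in $c^2$. The gradient of $y$ is
the Hermitian part of $\diag(0,0,1)\,U$. Its trace is $1-d$, and its traceless
part has squared norm $\frac12+\frac16(1-d)^2-\frac12y^2\le\frac23$. Therefore
\begin{equation}
\frac{\T^*(P_A)}{2a}\le(sb+\gamma\rho)^2+(1-\beta^2)s^2\,,\qquad
\rho\equiv\frac{sd}{3}-\frac{cy}{2}\,.
\end{equation}
Two applications of the Cauchy--Schwarz inequality give
\begin{gather}
\rho^2\le\Big(\frac{s^2}{9}+\frac{c^2}{4}\Big)(d^2+y^2)
\le\frac{(4+5c^2)\,d}{18}\,,\\
(sb+\gamma\rho)^2\le\Big(\beta^2s^2+\frac{\sigma d}{2}\Big)
\Big(\frac{b^2}{\beta^2}+\frac{\gamma^2(4+5c^2)}{9\sigma}\Big)
=\beta^2s^2+\frac{\sigma d}{2}\,.
\end{gather}
Hence $\T^*(P_A)\le V_A$.

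Finally, $P=(\kappa_AP_A+\kappa_BP_B)/\kappa$ belongs to
$\kappa=(\kappa_A^2+\kappa_B^2)^{1/2}$. Since $\sqrt{\T^*}$ is a norm, it
satisfies $\T^*(P)\le V_A+V_B$. We arrive at
\begin{equation}
\frac{\Omega_{\rm c}}{\Omega_0}\ge\sqrt{A^2+\frac{3w_{\rm u}}{ra}}\,.
\label{hadlow}
\end{equation}
For $m_{\rm u,d}\to0$ and $m_{\rm s}\to\infty$, the maximum of $A$ over
$\gamma$ is $\sqrt{1+1/(2r)}$. The bounds (\ref{hadup}) and (\ref{hadlow})
coincide in that limit.

\section{Color-flavor locked phase under rotation}
\label{sec:cfl}

The static Hamiltonian of the CFL mesons also has the form (\ref{H}). With the
weak-coupling coefficients \cite{SSmass} used in ref.~\cite{NY}, one has $a=0$
and
\begin{equation}
f_0^2=\frac{\mu_{\rm B}^2}{72\pi^2}\,,\quad
\frac1r=\frac{2(21-8\ln2)}{27}\approx1.1448\,,\quad
\kappa=\frac{\mu_{\rm B}^2\Omega}{24\pi^2}\,,\quad
w_j=\frac{3\Delta^2}{\pi^2}\frac{\det M}{m_j}\,,\label{cfl}
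\end{equation}
where $\Delta$ is the gap, and the meson velocity is absorbed in $f$ and $f_0$.
The instanton terms of ref.~\cite{NY} only shift the $w_j$, and we neglect them
in explicit formulas. Unlike in hadronic matter, $r<1$.

\subsection{Ground state with equal quark masses}

Let $w_j=w_0$ and $\kappa>(2/\pi)f_0\sqrt{2w_0}$. There is a unique $C>0$ for
which
\begin{equation}
p(\rme^{\rmi\phi})=f_0\sqrt{C/3+w_0(1-\cos\phi)}
\end{equation}
has mean $\kappa$. Using $P=p(U)$, we find
\begin{equation}
{\cal H}=\frac{f_0^2}{4}\tr\Big(J-\frac{2p(U)}{f_0^2}\Big)^2
+\frac{f^2-f_0^2}{4}\tr\hat J^2-C+{\cal H}_\perp+\del_zF\,.
\end{equation}
Thus $e\ge-C$. The $\eta'$ CSL, $U=\rme^{\rmi\phi}$ with
$\del_z\phi=2p/f_0^2$, attains this value. Conversely, if all the nonnegative
terms vanish, then $\Sigma$ is constant, $\theta$ increases, and $p(U)$ is
proportional to the identity. The three eigenvalues of $U$ then rotate rigidly
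while keeping equal real parts, so they coincide. The $\eta'$ CSL is therefore
the global minimum at every angular velocity above threshold, and only its
translates saturate the bound.

\subsection{Ground state with unequal quark masses}

Let $m_{\rm s}$ be the largest mass, so that
$w_{\rm s}\propto m_{\rm u}m_{\rm d}$ is the \emph{smallest} of the $w_j$. Set
$g=(1/r-1)/3\approx0.04827$. For $0<\bar w<w_{\rm s}$, the gradient
$P=f\sqrt{2\bar w}\,X$ gives
\begin{equation}
D=2\tr[(w-\bar w)X^2]-2g\bar w(\tr X)^2\,.
\end{equation}
The Cauchy--Schwarz inequality for matrices states that
$(\tr X)^2\le\tr[(w-\bar w)^{-1}]\,\tr[(w-\bar w)X^2]$. Consequently,
\begin{equation}
\kappa_{\rm c}\ge\frac2\pi f\sqrt{2\bar w}\qquad\text{whenever}\qquad
g\sum_j\frac{\bar w}{w_j-\bar w}\le1\,.\label{cfllow}
\end{equation}
The choice $\bar w=rw_{\rm s}$ always meets this condition. If
$m_{\rm s}\ge2\max(m_{\rm u},m_{\rm d})$, so does $\bar w=0.949\,w_{\rm s}$,
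because $g(0.949/0.051+1.898/1.051)<0.99$.

For the upper bound, we take $U=\diag(1,1,\rme^{\rmi\theta})$. This is the
direction of the lightest CFL meson, whose anomalous couplings are given in
refs.~\cite{SS,Amano}. It has $\T=(2f^2+f_0^2)(\del_z\theta)^2/12$ and
$V=w_{\rm s}(1-\cos\theta)$, so eq.~(\ref{upper}) gives
$\kappa_{\rm c}\le(2/\pi)f_0\sqrt{2w_{\rm s}(1+2g)}$. Combining the two bounds
with eq.~(\ref{cfl}), we obtain
\begin{equation}
\Omega_{\rm c}={\cal C}\,
\frac{8\sqrt{3m_{\rm u}m_{\rm d}}\,\Delta}{\pi\mu_{\rm B}}\,,\qquad
\begin{cases}
1\le{\cal C}<1.048 & \text{for } m_{\rm s}\ge\max(m_{\rm u},m_{\rm d})\,,\\
1.042<{\cal C}<1.048 & \text{for } m_{\rm s}\ge2\max(m_{\rm u},m_{\rm d})\,.
\end{cases}\label{cflcrit}
\end{equation}
For equal masses ${\cal C}=1$, which is the value of ref.~\cite{NY}. For
unequal masses, the restriction $\Sigma=1$ would replace
${\cal C}^2m_{\rm u}m_{\rm d}$ by
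$(m_{\rm u}m_{\rm d}+m_{\rm u}m_{\rm s}+m_{\rm d}m_{\rm s})/3$. It thus
overestimates $\Omega_{\rm c}$ by a factor of order
$\sqrt{m_{\rm s}/m_{\rm u,d}}$.

Faster rotation is covered by section~\ref{sec:mass}, with $k=0$ and
\begin{equation}
\epsilon=\frac{24\Delta^2}{\mu_{\rm B}^2\Omega^2}
(m_{\rm u}m_{\rm d}+m_{\rm u}m_{\rm s}+m_{\rm d}m_{\rm s})\,.
\end{equation}
A small $\epsilon$ is compatible with the validity condition $\Omega\ll\Delta$,
because $m_j\ll\mu_{\rm B}$. Since $R(0)=1>r$, the system is in phase (i), and
its exact ground state is a periodic CSL for any mass ratios. The loss of
periodicity in appendix D of ref.~\cite{NY} arises from confining the field to
a straight line in the torus of diagonal matrices. That line generically does
not close, whereas the minimizing curve does.

\section{Discussion and conclusion}
\label{sec:disc}

We have bounded the energy of rotating three-flavor matter over all nonet
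fields. For small masses, the bounds fix the ground-state energy
(\ref{energy}) and the phase boundary (\ref{boundary}), and they establish the
kaon condensate (\ref{kaon}). For general masses, they confine the critical
angular velocity through eqs.~(\ref{hadup}), (\ref{hadlow}) and
(\ref{cflcrit}).

For a numerical comparison, we adopt the inputs of ref.~\cite{NY}:
$\mu_{\rm B}=1$~GeV, $f_\pi=93$~MeV, $f_{\eta'}/f_\pi=1.1$ and
$(m_\pi,m_K,m_{\eta'})=(140,500,960)$~MeV. The mass relations used there read
\begin{equation}
w_{\rm u}=w_{\rm d}=\tfrac12f_\pi^2m_\pi^2\,,\qquad
w_{\rm u}+w_{\rm s}=f_\pi^2m_K^2\,,\qquad
6a=f_{\eta'}^2m_{\eta'}^2-\tfrac23\tr w\,.
\end{equation}
They give $\Omega_0\approx232.1$~MeV, $\nu\approx0.0624$ and
$\sigma\approx1.468$. With $\gamma=1/2$, eq.~(\ref{A}) gives $A>1.078$, and
\begin{equation}
266\ {\rm MeV}<\Omega_{\rm c}<302\ {\rm MeV}\,.
\end{equation}
This is well below the $4\times10^2$~MeV of the $\eta'$ CSL. The lower bound
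also shows that no nonet configuration can bring the threshold of this
Hamiltonian near the observed $\Omega\sim10$~MeV \cite{STAR} for these inputs.
In the CFL phase, the same mass ratio $m_{\rm s}/m_{\rm u,d}\approx24.5$ gives
a threshold $3.9$ times smaller than that for $\Sigma=1$. For the second
transition in the limit of small masses, appendix~\ref{app:R} gives
\begin{equation}
1.37<\Omega_*/\Omega_0<1.40\qquad(f_{\eta'}/f_\pi=1.1)\,.\label{num}
\end{equation}

These results restrict the quark-hadron continuity proposed in ref.~\cite{NY}.
For equal masses, the CFL lattice preserves flavor ${\rm SU}(3)$ at all
$\Omega$, while the hadronic lattice breaks it above $\Omega_*$. The symmetry
breaking patterns of the two lattices therefore agree only in the window
$\Omega_0<\Omega<\Omega_*$.

Three limitations remain. First, eq.~(\ref{boundary}) is controlled only for
small masses. With the physical strange quark mass, $\epsilon\approx3$ at
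$\Omega_*$, so we have not located the onset of kaon condensation at the
physical point. Second, we have not resolved the degeneracy within the set
$\tr(M\Sigma)=0$. This does not affect eq.~(\ref{kaon}), but it leaves open
whether the condensed kaons are charged or neutral. Third, all statements
concern the Hamiltonian (\ref{H}), whose use at $\mu_{\rm B}=1$~GeV is an
extrapolation. It omits nucleons and higher chiral orders. It omits the
coupling of $\mu_{\rm B}$ to the Skyrmion number, which vanishes for all the
states constructed here but can produce domain-wall Skyrmions \cite{ENN3}. In
the CFL phase, it also omits the effective chemical potential of order
$m_{\rm s}^2/\mu_{\rm B}$ \cite{BS}, which is negligible for
$m_{\rm s}^3\ll m_{\rm u,d}\Delta^2$.

\appendix

\section{Properties of $R(k)$}
\label{app:R}

Let $\ell$ be the distance over which $\theta$ advances by $2\pi$ in the
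lattice (\ref{v}). Set $x=2\pi z/\ell$, and let $q=\rme^{-\tau}$ be the nome of
$k$. The Fourier series of ${\rm dn}$ gives
\begin{equation}
\del_x\theta=\frac{2K}{\pi}\,{\rm dn}\frac{Kx}{\pi}
=\sum_{n\in\mathbb Z}\sech(n\tau)\,\rme^{\rmi nx}\,.\label{dn}
\end{equation}
Hence $\theta=\pi+x+\delta(x)$ with
$\delta=2\sum_{n\ge1}\sech(n\tau)\sin(nx)/n$. Since $\sech(n\tau)\le2q^n$, we
have $|\delta|\le-4\ln(1-q)$ and $\av{\delta^2}\le8q^2/(1-q^2)$.

Expanding $\rme^{\rmi\delta/3}=\sum_nb_n\rme^{\rmi nx}$ and integrating to
obtain $G$, we find
\begin{equation}
R=\frac{R_1}{Q}\,,\qquad
R_1=\av{(\del_x\theta)^{-2}}=\frac{\pi^2E}{4(1-k^2)K^3}\,,\qquad
Q=\sum_n\frac{|b_n|^2}{(3n+1)^2}\,.
\end{equation}
Parseval's identity gives $Q\le1$. Also, $Q\ge|b_0|^2\ge1-\av{\delta^2}/9$,
because $|b_0|^2$ is the average of $\cos[(\delta(x)-\delta(x'))/3]$ over $x$
and $x'$. Therefore
\begin{equation}
R_1\le R\le R_1\Big[1-\frac{8q^2}{9(1-q^2)}\Big]^{-1},\label{Rb}
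\end{equation}
where the upper bound applies when the bracket is positive. It follows that
$R(0)=1$ and that $R\to\infty$ as $k\to1$. Jensen's inequality gives $R_1>1$
for $k>0$.

We next show that $R$ increases strictly for $q\le1/4$. For $\tau_1>\tau_2$,
the numbers $\cosh(n\tau_2)/\cosh(n\tau_1)$ are the Fourier coefficients of a
positive kernel of unit mass. Indeed, they give the value at height $\tau_2$ of
a harmonic function with equal periodic data at heights $\pm\tau_1$. By
eq.~(\ref{dn}), $\del_x\theta$ at $\tau_1$ is then an average of translates of
$\del_x\theta$ at $\tau_2$. Jensen's inequality shows that $R_1$ increases
strictly with $q$.

The same averaging property holds for $\Phi=\theta(x+h)-\theta(x)$ at fixed
$h\in[0,2\pi]$. Squaring the integral in eq.~(\ref{R}) and symmetrizing under
$h\to2\pi-h$, we have
\begin{equation}
Q=\frac1{27}\int_0^{2\pi}\av{W_h(\Phi)}\,\rmd h\,,\qquad
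W_h(\Phi)=(2\pi-h)\cos\frac\Phi3+h\cos\frac{2\pi-\Phi}{3}\,.
\end{equation}
For $q\le1/4$, $\Phi$ lies in the interval defined by $0\le\Phi\le2\pi$ and
$|\Phi-h|\le8\ln(4/3)<3\pi/4$. On this interval $W_h\ge0$. Both cosines are
nonnegative for $\pi/2\le\Phi\le3\pi/2$. For $\Phi>3\pi/2$, we have $h>3\pi/4$,
so $W_h\ge(3\sqrt3-5)\pi/8>0$. The case $\Phi<\pi/2$ is symmetric. Since
$W_h''=-W_h/9$, the function $W_h$ is concave there, and $Q$ does not increase
with $q$. This proves the monotonicity of $R$.

For numerical values, set $Z=\sum_{n\in\mathbb Z}\sech^2(n\tau)=4KE/\pi^2$. In
terms of Jacobi theta constants,
\begin{equation}
R_1=\frac{Z}{\vartheta_4(q^2)^8}\,,\qquad
\frac{\Omega}{\Omega_0}=\frac{\pi Z}{2\vartheta_2(q)^2}\,,
\end{equation}
with $\vartheta_4(q^2)=1-2q^2+2q^8-\cdots$ and
$\vartheta_2(q)=2q^{1/4}(1+q^2+q^6+\cdots)$. At $q=1/4$ one finds
$R_1\approx4.29$, so $R>4$ for all $q\ge1/4$. Thus $R=r$ has a unique solution
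for $1<r\le4$.

At $q=0.087$, we have $R_1\approx1.1977$, $R<1.206$ by eq.~(\ref{Rb}), and
$\Omega/\Omega_0\approx1.390$. At $q=0.090$, we have $R\ge R_1\approx1.2128$
and $\Omega/\Omega_0\approx1.371$. These values bracket $r=1.21$ and give
eq.~(\ref{num}).

\section{Exact minimizer for $R>r$}
\label{app:exact}

We first construct a periodic solution, and then correct the function $S$ of
section~\ref{sec:mass} so that this solution saturates eq.~(\ref{lower}). Near
$\Sigma=1$ we write $U=\rme^{\rmi\theta/3}\rme^{\rmi Y}$, with $Y$ traceless
and $\theta$ defined modulo $6\pi$.

Diagonal matrices are the fixed points of the diagonal flavor symmetry, so
diagonal solutions solve the full equations of motion. Solutions with $\T-V=C$
are the geodesics of the length ${\cal L}(C)$ in eq.~(\ref{period}). At $w=0$
and $C=-e_0$, the curve $Y=0$ is a geodesic. Its linearized equation,
$\del_\theta(v\del_\theta Y)=0$, has no nonzero solution with $Y(0)=Y(3\pi)=0$.
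The implicit function theorem therefore gives a unique nearby diagonal geodesic
$Y_*(\theta)=\cO(\epsilon)$ from $U=1$ to $U=-1$, smooth in $\epsilon$ and $C$.

The map $U\to U^\dagger$ is an isometry that fixes both endpoints and reverses
tangent vectors there. The segment and its image thus form a smooth closed
geodesic with $n=3$. Since $\rmd{\cal L}/\rmd C=\oint\rmd z>0$, we can fix
$C=-e_0+\cO(\epsilon)$ by requiring ${\cal L}=6\pi\kappa$. By
eq.~(\ref{period}), the mean energy density of this solution is $-C$. For equal
masses, uniqueness gives $Y_*=0$.

We now compare this solution with $S=S_0+S_1+S_2$. By flavor symmetry, $P$ is
diagonal when $U$ is. Let $\zeta=(\theta,Y)$ be the diagonal coordinates, and
let $u(\zeta)$ be the velocity corresponding to $J_P$. Denote by $\xi$ the
momentum of the Lagrangian $\T(\del_z\zeta-u)+D$. Along the solution,
\begin{equation}
\del_z\xi_i=\del_iD-\xi_j\del_iu^j\,,\qquad
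\xi\cdot u+\T^*(\xi)-D=C\,,\qquad
\oint\xi\cdot\rmd\zeta={\cal L}-6\pi\kappa=0\,.\label{xi}
\end{equation}
By smoothness, $\|\xi\|\equiv\sup|\xi|=\cO(\epsilon)$. Put
$\lambda=\epsilon^3+\epsilon\|\xi\|$. We have $u=(v,0)+\cO(\epsilon)$. As $e_2$
is stationary at $Y=0$, eq.~(\ref{D}) gives $\del_YD=\cO(\epsilon^3)$ and
$D={\rm const}+\cO(\epsilon^3)$ on the solution.

The first relation in eq.~(\ref{xi}) then gives $\xi_Y=\bar\xi+\cO(\lambda)$
with $\bar\xi$ constant. The second gives
$v\xi_\theta={\rm const}+\cO(\lambda)$, and the third shows that this constant
is $\cO(\lambda)$. Since the curve is closed,
$\oint(u^Y+2\xi_Y/f^2)\,\rmd z=0$. Here $\oint u^Y\rmd z=\cO(\epsilon^2)$
because $\av{G}=0$, so $\bar\xi=\cO(\epsilon^2+\lambda)$. Altogether,
$\|\xi\|=\cO(\epsilon^2+\epsilon\|\xi\|)$, and therefore
\begin{equation}
\bar\xi=\cO(\epsilon^2)\,,\qquad\xi_Y-\bar\xi=\cO(\epsilon^3)\,,\qquad
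\xi_\theta=\cO(\epsilon^3)\,.
\end{equation}
Smoothness in $(\theta,\epsilon)$ extends these estimates to derivatives with
respect to $\theta$.

Let $\chi(Y)$ be a fixed smooth cutoff equal to $1$ near $Y=0$. For all
traceless Hermitian $Y$, define
\begin{equation}
\delta S=\chi(Y)\left[\int_0^\theta\xi\cdot\rmd\zeta
+\tr\big\{\xi_Y(\theta)\,(Y-Y_*(\theta))\big\}\right]
=\chi(Y)\tr(\bar\xi Y)+\cO(\epsilon^3)\,,
\end{equation}
where the integral runs along the solution. This function is single-valued by
the last relation in eq.~(\ref{xi}). Its leading term is of order $\epsilon^2$
and independent of $\theta$, so it changes $D$ only at order $\epsilon^3$. The
function $\tilde D$ belonging to $S+\delta S$ therefore still obeys
eq.~(\ref{D}), together with its derivatives.

By construction, the solution has $J=J_P$ for the corrected gradient. Hence
$\tilde D=V-\T=-C$ on it. The square in eq.~(\ref{square}) has zero first
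variation there, so the equations of motion imply that the gradient of
$\tilde D$ vanishes on the solution.

Finally,
\begin{equation}
|t|^2=(\tr w)^2-\big[\tr w\,\tr(wY^2)-(\tr wY)^2\big]+\cO(Y^3)\,,
\end{equation}
and the bracket is positive definite on traceless $Y$ by the Cauchy--Schwarz
inequality. For $R>r$, the minima of $e_2/\epsilon^2$ at
$\Sigma=1,\omega,\omega^2$ are thus nondegenerate. For small $\epsilon$,
$\tilde D$ is then strictly convex in $Y$ on a fixed ball, for each $\theta$,
and exceeds $-C$ outside the tube formed by these balls. It follows that
$\tilde D\ge-C$ on ${\rm U}(3)$, with equality only on the closed curve.
Therefore $e=-C$ exactly, and only the translates of the periodic solution
saturate the bound.

\end{document}
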